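\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\UP}{\cls{UP}}
\newcommand{\PH}{\cls{PH}}
\newcommand{\PNP}{\cls{P}^{\cls{NP}}}
\newcommand{\AvgP}{\cls{AvgP}}
\newcommand{\Dist}{\cls{Dist}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\bit}{\{0,1\}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}

\title{\emph{Can NP Be Exponentially Hard and Still Easy on Average?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study two open questions about the average-case complexity of $\NP$:
\begin{itemize}
\item If $\NP$ takes time $2^{\Omega(n)}$ in the worst case, must it be hard on average?
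\item If $\NP$ \emph{optimization} is hard on average, must some $\NP$ \emph{decision} problem be hard on average?
\end{itemize}
We show that, relative to suitable oracles, both answers are no.

Relative to our first oracle, every problem in $\PNP$ has an errorless average-case polynomial-time algorithm under every samplable distribution, while $\NP$ needs circuits of size $2^{\Omega(n)}$. The exponent is optimal up to a constant factor. The best earlier oracle gives $2^{n/\omega(\log n)}$, which is essentially the limit for $\UP$ by a theorem of Hirahara. Thus:
\begin{quote}
\emph{No relativizing proof derives average-case hardness of $\NP$ from hardness at the level of the Exponential Time Hypothesis.}
\end{quote}
Relative to our second oracle, $\NP$ is easy on average, yet the last bit of the optimum of an $\NP$ maximization problem is exponentially unpredictable on uniformly random instances.

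Both oracles hide a challenge among many more repetitions than a prover's message has bits. A similar device appears in the round-collapse theorem of Pass and Venkitasubramaniam.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A problem can have very hard instances that nobody is able to produce. Impagliazzo \cite{Imp95} gave the name \emph{Heuristica} to a world in which all of $\NP$ is like this. There, $\NP$ is hard in the worst case, but $\Dist\NP\subseteq\AvgP$: under every efficiently samplable distribution, every $\NP$ problem can be solved in average polynomial time in the sense of Levin \cite{Lev86}. Ruling out Heuristica is a central goal of complexity theory, and non-adaptive black-box reductions are unlikely to achieve it \cite{FF93,BT06b}.

The task should become easier if we assume more than $\cls{P}\neq\NP$. Most researchers believe that exhaustive search is close to optimal, and one may hope that such extreme hardness cannot stay confined to rare instances:
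\begin{quote}
\emph{If some language in $\NP$ requires time $2^{\Omega(n)}$ in the worst case, does it follow that $\Dist\NP\not\subseteq\AvgP$?}
\end{quote}

Two positive results surround this question. Ben-David, Chor, Goldreich and Luby \cite{BCGL92} showed that $\Dist\NP\subseteq\AvgP$ puts $\NP$ in time $2^{O(n)}$. This says nothing about problems with witnesses of linear length, for which exhaustive search is already that fast. Hirahara \cite{Hir21} obtained the much better bound $2^{O(n/\log n)}$ in each of the following settings (see also \cite{CHV22,GKLO22}):
\begin{itemize}
\item[(a)] for languages with \emph{unique} witnesses, that is, for $\UP$, assuming $\Dist\NP\subseteq\AvgP$;
\item[(b)] for all of $\NP$, under the stronger assumption $\Dist\Sigma_2^p\subseteq\AvgP$.
\end{itemize}
Whether the bound holds for all of $\NP$ assuming only $\Dist\NP\subseteq\AvgP$ was left open. The meta-complexity approach behind these results is still being developed; see, for example, \cite{GHLLO26}.

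On the negative side, Impagliazzo \cite{Imp11} built an oracle relative to which $\Dist\NP\subseteq\AvgP$ and $\NP$ has hardness $2^{n^\alpha}$ for a constant $\alpha>0$. Hirahara and Nanashima \cite{HN21} raised the hardness to $2^{n/\omega(\log n)}$. Their hard language is in $\UP\cap\cls{coUP}$, and all of $\PH$ is easy on average in their world, so Hirahara's theorems leave essentially no room to improve their construction. The range between $2^{n/\log n}$ and $2^{\Omega(n)}$ remained open for $\NP$.

Our first result closes this range.

\begin{thm}[Informally stated]\label{thm:one}
There is an oracle relative to which $\Dist\PNP\subseteq\AvgP$, while a language in $\NP$ with linear-length witnesses needs circuits of size $2^{\Omega(n)}$ at all sufficiently large input lengths. So does a total $\NP$ search problem.
\end{thm}

The argument of \cite{BCGL92} relativizes, so the exponent is optimal up to a constant factor. The theorem shows that a relativizing proof can neither replace $\UP$ by $\NP$ in (a), nor replace $\Sigma_2^p$ by $\PNP$ in (b). Our hard language is verified by a single oracle gate with $O(n)$ inputs, so the Exponential Time Hypothesis for oracle circuits holds in this Heuristica.

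All our theorems are relativized. They determine what relativizing proofs can achieve, and they leave the unrelativized implications open.

\subsection{Optimization versus Decision}

In the worst case, finding the \emph{best} witness is no harder than deciding whether one exists: one performs a binary search. On average this argument fails, because each step changes the distribution of the next query. Search does reduce to decision on average \cite{BCGL92}, by a randomized non-adaptive reduction. Schuler and Watanabe \cite{SW95} studied the corresponding question for optimization and traced the difficulty to adaptivity:
\begin{quote}
\emph{If $\NP$ decision problems are easy on average, are $\NP$ optimization problems easy on average?}
\end{quote}
The closest separation we know of is a second oracle of Impagliazzo \cite{Imp11}. Relative to it, $\Dist\NP\subseteq\AvgP$ while a problem in the second level of $\PH$ is hard on average. An oracle of Impagliazzo and Tardos \cite{IT89}, which separates search from decision in exponential time, is similar in spirit. We show that optimization itself can be hard, and exponentially so.

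\begin{thm}[Informally stated]\label{thm:two}
There is an oracle relative to which $\Dist\NP\subseteq\AvgP$, while for some $\NP$ maximization problem, no circuit of size $2^{n/5}$ predicts the last bit of the optimum of a uniform $n$-bit instance with probability $\frac12+2^{-n/5}$.
\end{thm}

\subsection{Non-trivial Arguments in Heuristica}

An argument system is \emph{non-trivial} if it is sound against efficient provers but not against unbounded ones. Pass and Venkitasubramaniam \cite{PV20} proved that a constant-round public-coin system of this kind yields a hard-on-average language in $\NP/\cls{poly}$. As a by-product of Theorem~\ref{thm:one}, we find that a relativizing proof cannot remove the advice from this conclusion.

\begin{thm}[Informally stated]\label{thm:three}
There is an oracle relative to which $\Dist\NP\subseteq\AvgP$ and two-message public-coin non-trivial arguments exist.
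\end{thm}

\subsection{Proof Overview}

Our proof resembles the first of two earlier ideas and builds on the second.
\begin{itemize}
\item \emph{Planting a challenge among repetitions.} To remove a round from a computationally sound protocol, Pass and Venkitasubramaniam \cite{PV20} repeat the verifier's challenge $m$ times, as in \cite{BM88}. Their reduction plants its own challenge in a random repetition. Each value of the prover's message may be exponentially unlikely, but the length of that message does not grow with $m$. For large $m$, a lemma of Raz \cite{Raz98} therefore shows that the message is almost independent of the planted repetition.
\item \emph{Oracles built in stages.} Following \cite{Imp11,HN21}, we fix a hard problem gradually by random restrictions. After each stage, the oracle publishes the result of every short computation that the restriction has already determined. It answers $\bot$ on the others.
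\end{itemize}
In our setting the prover is a nondeterministic machine, and its message is a computation path of length $t$. We use a planting step, similar to that of \cite{PV20}, in place of the restrictions of \cite{Imp11,HN21}. We do not need the one-way function inverter of \cite{PV20}, since our oracle is unbounded. We do need more than near-independence: an errorless answer must stay correct for \emph{every} content of the planted repetition.

\paragraph{One stage.} Split the undetermined oracle bits into $m\gg t$ repetitions, and proceed in two steps.
\begin{description}
\item[Step 1: Thinning.] Keep each bit with probability $\rho\ll 1/t$, and set the others to $0$.
\item[Step 2: Hiding.] Choose a random repetition $J$, which will carry the hard problem. In all other repetitions, set the kept bits to $1$.
\end{description}
Imagine first that the kept bits of repetition $J$ were also set to $1$. Because of the thinning, the value of a nondeterministic computation is then certified by a few kept bits being $1$. This holds even when the computation rejects. The certificate is short and does not depend on $J$, so it probably misses repetition $J$. In that case the value is the same whatever we later do with that repetition.

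The probability that a short certificate fails to exist is exponentially small. We can thus afford a union bound over all sequences of answers to adaptive $\NP$ queries, which handles $\PNP$.

\paragraph{Why the hardness is exponential.} Stage $i$ serves computations of length $t_i=2^{2^i}$, and we recurse inside repetition $J$. The stage adds $O(\log t_i)$ bits to the instances and witnesses. These costs form a geometric series, so reaching $t_i\approx 2^n$ takes only $O(n)$ bits. The easy instances end up with far more witnesses than the hard ones. This cannot happen in $\UP$, and a $\Sigma_2^p$ machine can detect it, which is how we avoid both (a) and (b).

\paragraph{Optimization.} For Theorem~\ref{thm:two} we order the repetitions, and put witnesses only in those before $J$. Binary search now locates $J$, so the optimum always lies in the hard part of the oracle. A single nondeterministic computation, however, first becomes able to accept at one particular repetition, and this is rarely $J$.

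\section{Preliminaries}

Logarithms are in base $2$, $[m]=\{1,\dots,m\}$, and $\SD$ denotes statistical distance. Relative to an oracle $\cO\subseteq\bit^*$, all machines, samplers and circuits have access to $\cO$.

A machine that runs for fewer than $t$ steps makes fewer than $t$ queries, each of length less than $t$. The size of a circuit is its number of gates plus its number of wires. An oracle circuit of size $s$ thus makes at most $s$ queries, each of length at most $s$, and there are $2^{O(s\log s)}$ such circuits.

\paragraph{Bounded computations.} An \emph{$\NP$ computation of cost $t$} is a pair $(M,y)$, where $M$ is a nondeterministic oracle machine and $y$ is its input. Every path is cut off, and rejects, if it has not halted within $t-1$ steps. The output is $1$ if some path accepts, and $0$ otherwise.

A \emph{$\PNP$ computation of cost $t$} is a pair $(M,y)$ in which $M$ is deterministic, is cut off in the same way, and may ask for the outputs of $\NP$ computations of cost $t$. It reaches the oracle only through these questions.

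In both cases the output depends only on oracle strings of length less than $t$. For every language $L$ in $\NP$ (resp.\ $\PNP$) relative to $\cO$, there are a machine $M$ and a polynomial $q_M$ such that the computation $(M,y)$ of cost $t$ outputs $L(y)$ whenever $t>q_M(|y|)$.

\subsection{Average-Case Complexity}

A \emph{sampler} is a probabilistic oracle machine $S$ that on input $1^n$ runs for at most $q_S(n)$ steps, for a polynomial $q_S$. For a class $\mathcal{C}$, we write $\Dist\mathcal{C}$ for the set of pairs $(L,S)$ with $L\in\mathcal{C}$ and $S$ a sampler. We use the standard formulation of Levin's notion by errorless heuristic schemes \cite{Imp95,BT06a}.

\begin{dfn}
A pair $(L,S)$ is in $\AvgP$ if there is a deterministic polynomial-time algorithm $B$ such that, for all $n,k\ge1$:
\begin{description}
\item[No errors:] $B(y,1^n,1^k)\in\{L(y),\bot\}$ for every $y$.
\item[Few failures:] $\Pr_{y\leftarrow S(1^n)}[B(y,1^n,1^k)=\bot]\le 1/k$.
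\end{description}
\end{dfn}

\subsection{Raz's Lemma}

\begin{lem}[\cite{Raz98}, in the form used in \cite{PV20}]\label{lem:raz}
Let $X_1,\dots,X_m$ be independent random variables on a finite domain, and let $W$ be an event of positive probability determined by them. Then
\[
\frac1m\sum_{j=1}^m\SD(X_j,\;X_j\mid W)\le\sqrt{\frac1m\log\frac1{\Pr[W]}}.
\]
\end{lem}

\section{Hiding a Challenge Among Repetitions}\label{sec:hide}

Let $U$ be a finite ordered set of Boolean variables. We identify an assignment with the set $Y\subseteq U$ of variables that it sets to $1$.

A \emph{term} is a pair $(P,N)$ of disjoint subsets of $U$. It is satisfied by $Y$ if $P\subseteq Y$ and $N\cap Y=\emptyset$. A \emph{$t$-DNF} is an ordered list of terms with $|P|+|N|\le t$, and it has value $1$ if some term is satisfied. Throughout this section, $Z\subseteq U$ contains each variable independently with probability $\rho$, where $0<\rho\le\frac12$.

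\subsection{Short Certificates}

The proof of the following lemma uses Razborov's encoding method \cite{Razb95} for H\aa stad's switching lemma \cite{Has86}.

\begin{lem}\label{lem:cert}
Let $D$ be a $t$-DNF and let $s\ge1$ be an integer. Except with probability $(2t\rho)^s$ over $Z$, there is a set $K\subseteq Z$ satisfying one of the following:
\begin{itemize}
\item[(a)] $|K|\le st$, and some term $(P,N)$ has $P\subseteq K$ and $N\cap Z=\emptyset$.
\item[(b)] $|K|\le(s-1)t$, and every term $(P,N)$ with $P\subseteq Z$ has $N\cap K\neq\emptyset$.
\end{itemize}
In either case, $D$ is constant on $\{Y: K\subseteq Y\subseteq Z\}$.
\end{lem}

\begin{proof}
The last assertion is immediate: the constant is $1$ in case (a) and $0$ in case (b).

To find $K$, start with $K_0=\emptyset$. In round $j=1,2,\dots$, let $(P_j,N_j)$ be the first term with $P_j\subseteq Z$ and $N_j\cap K_{j-1}=\emptyset$.
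\begin{itemize}
\item If there is no such term, stop with $K=K_{j-1}$.
\item If $N_j\cap Z=\emptyset$, stop with $K=K_{j-1}\cup P_j$.
\item Otherwise the round \emph{fails}. Let $k_j$ be the first element of $N_j\cap Z$, and put $K_j=K_{j-1}\cup P_j\cup\{k_j\}$.
\end{itemize}
Every $K_j$ is a subset of $Z$, and each round adds at most $t$ elements. If the process stops within $s$ rounds, we obtain (b) or (a), respectively.

Suppose that the first $s$ rounds fail. Since $k_l\notin K_{l-1}$ and $k_l\notin P_l$, the elements $k_1,\dots,k_s$ are distinct, and $k_l\notin P_j$ whenever $l\ge j$. Encode $Z$ by the set $Z'=Z\setminus\{k_1,\dots,k_s\}$ together with the ranks $a_1,\dots,a_s\in[t]$, where $a_j$ is the rank of $k_j$ in $N_j$.

We claim that this encoding is injective. Suppose that $K_{j-1}$ has been recovered, and consider the terms $(P,N)$ with
\[
P\subseteq Z'\cup K_{j-1}\qquad\text{and}\qquad N\cap K_{j-1}=\emptyset.
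\]
The term $(P_j,N_j)$ is among them, because $P_j\subseteq Z$ avoids $k_j,\dots,k_s$, and $k_1,\dots,k_{j-1}\in K_{j-1}$. Each of these terms has $P\subseteq Z$, so none of them precedes $(P_j,N_j)$. We thus recover $(P_j,N_j)$, then $k_j$ from $a_j$, and then $K_j$. After $s$ steps we know $Z$.

The probability of $Z$ is $(\rho/(1-\rho))^s\le(2\rho)^s$ times the probability of $Z'$. Summing over all encodings, the first $s$ rounds fail with probability at most $t^s(2\rho)^s$.
\end{proof}

\subsection{Settling a Computation}

Partition $U$ into \emph{repetitions} $U_1,\dots,U_m$, some of which may be empty, and write $Z_j=Z\cap U_j$. Let $J\in[m]$ be uniform and independent of $Z$. We consider two rules for choosing the set $F$ of variables to be fixed to $1$:
\[
\text{\emph{symmetric rule:} } F=Z\setminus Z_J,\qquad\qquad
\text{\emph{ordered rule:} } F=Z_1\cup\dots\cup Z_{J-1}.
\]
A function of $Y$ is \emph{settled} if it is constant on $\{Y:F\subseteq Y\subseteq F\cup Z_J\}$.

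A \emph{$t$-DNF tree} is a binary decision tree of depth less than $t$. Each internal node branches on the value of a $t$-DNF, and each leaf carries a bit.

\begin{lem}[Many rounds]\label{lem:sym}
Suppose that $2t\rho\le\frac14$. Under the symmetric rule, a $t$-DNF tree is settled except with probability $2^{-t}+t^3/m$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cert} with $s=t$ to each of the fewer than $2^t$ internal nodes. Except with probability $2^t\cdot4^{-t}$, every node has a certificate of size at most $t^2$. Choose these certificates as functions of $Z$ alone.

Let $K$ be the union of the certificates on the path that the assignment $Z$ follows. Then $|K|\le t^3$, and $K$ is independent of $J$. Hence $K$ meets $U_J$ with probability at most $t^3/m$. If it does not, then $K\subseteq F$. Since $F\cup Z_J=Z$, every $Y$ with $F\subseteq Y\subseteq F\cup Z_J$ then follows the same path as $Z$.
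\end{proof}

\begin{lem}[One round]\label{lem:ord}
Under the ordered rule, a $t$-DNF $D$ is settled except with probability $2t\rho+1/m$.
\end{lem}

\begin{proof}
For $j\in[m]$, let $D_j$ consist of the terms of $D$ with $P\subseteq U_1\cup\dots\cup U_{j-1}$. For each value of $J$, apply Lemma~\ref{lem:cert} to $D_J$ with $s=1$. Except with probability $2t\rho$, one of its two cases holds.

In case (a), some term has $P\subseteq F$ and $N\cap Z=\emptyset$, so $D$ is settled with value $1$.

In case (b) we have $K=\emptyset$, so no term of $D$ has $P\subseteq F$. Then $D$ is settled with value $0$, unless some term has $P\subseteq F\cup Z_J$. If there is such a term, $J$ is the least $j\in[m]$ for which some term has $P\subseteq Z_1\cup\dots\cup Z_j$. That index is determined by $Z$, so it equals $J$ with probability at most $1/m$.
\end{proof}

\section{The Two Oracles}

We define two distributions on oracles, the \emph{symmetric} one and the \emph{ordered} one. They differ only in the rule from Section~\ref{sec:hide} that they follow and in the computations that they answer.

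\subsection{The Construction}

For $i\ge1$ and $n\ge2$, put
\[
t_i=2^{2^i},\qquad m_i=t_i^6,\qquad \rho_i=t_i^{-4},\qquad I(n)=\lfloor\log n\rfloor.
\]
Since $2^{I(n)}\le n<2^{I(n)+1}$, we have
\begin{equation}\label{eq:params}
t_{I(n)+1}>2^n,\qquad \prod_{i\le I(n)}m_i<2^{12n},\qquad \prod_{i\le I(n)}\rho_i>2^{-8n}.
\end{equation}
Let $V_n=[m_1]\times\dots\times[m_{I(n)}]$, ordered lexicographically. We write each $v\in V_n$ as a $12n$-bit integer by concatenating the binary forms of the numbers $v_i-1$, using $\log m_i$ bits for the $i$th, and adding leading zeros. This encoding preserves the order.

The oracle contains strings of two kinds, and no others.
\begin{itemize}
\item A \emph{position of size $n$} is a tuple $(x,v,b,w)$ with $x\in\bit^n$, $v\in V_n$, $b\in\bit$ and $w\in\bit^{12n}$. It is written as the string $0xvbw$. Fixing a position to $1$ puts it in the oracle, and fixing it to $0$ leaves it out.
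\item An \emph{answer string of stage $i$} encodes a tuple $(i,M,y,a)$ with $a\in\bit$. It begins with $1$ and is padded to length at least $t_i$. The encoding is injective and computable in time polynomial in $t_i+|M|+|y|$.
\end{itemize}

Choose $J_i\in[m_i]$ uniformly for each $i$, and put $\theta_n=(J_1,\dots,J_{I(n)})\in V_n$. For each position of size $n$ and each $i\le I(n)$, toss a coin that says, with probability $\rho_i$, that the position \emph{passes test $i$}. All these choices are independent.

Initially every position is \emph{open}. Stage $i=1,2,\dots$ has four steps.
\begin{enumerate}
\item \textbf{Thinning.} Fix to $0$ every open position that fails test $i$.
\item \textbf{Hiding.} Consider the remaining open positions. Those with $v_i=J_i$ stay open. Those with $v_i<J_i$ are fixed to $1$. Those with $v_i>J_i$ are fixed to $1$ in the symmetric oracle, and to $0$ in the ordered oracle.
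\item \textbf{Answering.} Put $(i,M,y,a)$ in the oracle if the computation $(M,y)$ of cost $t_i$ outputs $a$ for every way of fixing the open positions. Here $(M,y)$ ranges over $\PNP$ computations in the symmetric oracle, and over $\NP$ computations in the ordered oracle.
\item \textbf{Closing.} For each $n$ with $I(n)=i$ and each $x\in\bit^n$, independently choose a uniform bit $\beta(x)$. Then choose a uniform open position $\zeta(x)$ of the form $(x,\theta_n,\beta(x),w)$, if there is one, and fix it to $1$. Fix all other open positions of size $n$ to $0$.
\end{enumerate}
By induction, the positions open at the start of stage $i$ are those of size $n\ge2^i$ that have $(v_1,\dots,v_{i-1})=(J_1,\dots,J_{i-1})$ and pass tests $1,\dots,i-1$. So Steps 1 and 2 make sense. Step 3 is well defined because a computation of cost $t_i$ cannot query an answer string of stage $i$ or later.

Write $A_i(M,y)=a$ if $(i,M,y,a)$ is in the oracle, and $A_i(M,y)=\bot$ if this holds for neither value of $a$. The final oracle $\cO$ is one way of fixing the open positions. Therefore $A_i(M,y)$ is either $\bot$ or the true output of the computation relative to $\cO$.

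\subsection{Average-Case Easiness}

\begin{lem}\label{lem:easy}
With probability $1$, we have $\Dist\PNP\subseteq\AvgP$ relative to the symmetric oracle, and $\Dist\NP\subseteq\AvgP$ relative to the ordered oracle.
\end{lem}

\begin{proof}
Below, $M$ is a machine of the type answered in Step 3. We first treat a sampler whose input and coins are fixed.

\begin{clm}\label{clm:stage}
Let $i\ge2$, and let $R$ be a deterministic oracle algorithm that makes fewer than $t_i$ queries, each of length less than $t_i$. Then $\Pr_{\cO}[A_i(M,R^{\cO})=\bot]\le4t_i^{-3}$, where $R^{\cO}$ is the output of $R$.
\end{clm}

\begin{proof}
Write $t,m,\rho$ for $t_i,m_i,\rho_i$, and condition on all choices used in stages $1,\dots,i-1$. Let $U$ be the set of positions of length less than $t$ that are open at the start of stage $i$. Every other string of length less than $t$ has already been decided.

Let $U_j$ consist of the positions in $U$ with $v_i=j$, let $Z$ consist of those that pass test $i$, and let $J=J_i$. This is the setting of Section~\ref{sec:hide}. After Step 2, the positions of $U$ fixed to $1$ form the set $F$, and the open ones form $Z_J$.

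Run $R$, answering $0$ to each query in $U$, and let $y_0$ be its output. This run does not depend on $Z$ or $J$. Except with probability $t\rho$, none of its queries lies in $Z$. In that event they are all fixed to $0$ in Step 1, and $R^{\cO}=y_0$.

As a function of the assignment to $U$, an $\NP$ computation of cost $t$ is a $t$-DNF. It has one term for each accepting path and each consistent choice of answers to that path's queries in $U$. A $\PNP$ computation of cost $t$ is therefore a $t$-DNF tree. We have $A_i(M,y_0)\neq\bot$ exactly when the function given by $(M,y_0)$ is settled.

Note that $t\ge16$ and $2t\rho=2t^{-3}\le\frac14$. For the symmetric oracle, Lemma~\ref{lem:sym} bounds the total probability of failure by $t\rho+2^{-t}+t^3/m\le3t^{-3}$. For the ordered oracle, Lemma~\ref{lem:ord} bounds it by $3t\rho+1/m\le4t^{-3}$.
\end{proof}

Now fix $M$ and a sampler $S$. Call stage $i\ge2$ \emph{bad} if some $n\le t_i$ with $q_S(n)<t_i$ satisfies
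\[
\Pr_{y\leftarrow S^{\cO}(1^n)}[A_i(M,y)=\bot]>1/t_i.
\]
For each such $n$, apply Claim~\ref{clm:stage} to every setting of the coins of $S$. The left-hand side then has expectation at most $4t_i^{-3}$ over $\cO$. By Markov's inequality and a union bound over $n$, stage $i$ is bad with probability at most $4/t_i$.

These probabilities have a finite sum, and there are countably many pairs $(M,S)$. By the Borel--Cantelli lemma, with probability $1$ every pair has an index $i_0\ge2$ from which on no stage is bad.

Fix such an oracle, a language $L$ decided by $M$, and a sampler $S$. On input $(y,1^n,1^k)$, let
\[
T=\max\{k,\ n,\ q_S(n),\ q_M(|y|)\},
\]
where we may take $q_M$ to be nondecreasing. Since $|y|\le q_S(n)$ on the support of $S$, we enlarge $T$ to be at least $q_M(q_S(n))$, so that it is the same for all $y$ in the support. Choose the least $i\ge i_0$ with $t_i>T$, and output $A_i(M,y)$ using two oracle queries.

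As $t_{i+1}=t_i^2$, we have $t_i\le\max\{t_{i_0},T^2\}$, so the algorithm runs in polynomial time. Its output is $L(y)$ or $\bot$. Since stage $i$ is not bad, it outputs $\bot$ with probability at most $1/t_i\le1/k$.
\end{proof}

\subsection{Hardness of the Hidden Repetition}

Let $G_n$ be the event that, for every $x\in\bit^n$, $v\in V_n$ and $b\in\bit$, at least $2^{3n}$ positions $(x,v,b,w)$ pass all the tests $1,\dots,I(n)$. By \eqref{eq:params}, the expected number for each triple exceeds $2^{4n}$. The Chernoff bound gives
\begin{equation}\label{eq:good}
\Pr[\neg G_n]\le2^{13n+1}\exp(-2^{4n}/8).
\end{equation}
If $G_n$ holds, each $\zeta(x)$ is chosen from at least $2^{3n}$ candidates. Step 2 never fixes a position with $v=\theta_n$. Hence $\zeta(x)$ is the only position in the oracle that begins with $(x,\theta_n)$, and its third entry is $\beta(x)$.

\begin{lem}\label{lem:hard}
For either oracle, with probability $1$, the following holds for all sufficiently large $n$. The event $G_n$ occurs, and every oracle circuit $C$ with $n$ inputs and size at most $2^{n/5}$ satisfies:
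\begin{enumerate}
\item There are fewer than $2^{n/4}$ strings $x\in\bit^n$ such that $C^{\cO}$ queries $\zeta(x)$ on some input.
\item If $C$ has one output, then $\Pr_{x\leftarrow\bit^n}[C^{\cO}(x)=\beta(x)]<\frac12+2^{-n/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $n$. Condition on all random choices except those of $\beta(x)$ and $\zeta(x)$ for $x\in\bit^n$, and assume $G_n$.

The positions of other sizes do not depend on the remaining choices. Neither do the answer strings of stages up to $I(n)$, which are decided before size $n$ is closed. By \eqref{eq:params}, answer strings of later stages are too long for our circuits to query. These circuits therefore see the oracle $\cO_0\cup\{\zeta(x):x\in\bit^n\}$, where $\cO_0$ is a fixed set.

\emph{Part 1.} Fix also $\beta$ and a circuit $C$. Evaluate $C$ on all $2^n$ inputs in turn, which takes at most $2^{2n}$ queries. Call a query a \emph{hit} if it equals some $\zeta(x)$ and has not been asked before.

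Given the earlier queries and answers, each $\zeta(x)$ not yet hit is uniform among its unqueried candidates. There are at least $2^{3n}-2^{2n}\ge2^{3n-1}$ of these. A query is a candidate for at most one $x$, so it is a hit with conditional probability at most $2^{1-3n}$. With $h=\lceil2^{n/4}\rceil$, the probability of $h$ or more hits is at most
\[
\binom{2^{2n}}{h}\,2^{(1-3n)h}\le2^{-(n-1)h}.
\]
There are $2^{O(n2^{n/5})}$ circuits, so Part 1 fails with probability at most $2^{-n}$.

\emph{Part 2.} We again compare a short message with the number of repetitions, which are now the $2^n$ independent bits $\beta(x)$. A \emph{message} is a pair $p=(C,H)$, where $C$ is a one-output circuit as in the statement and $H$ is a set of fewer than $2^{n/4}$ positions of size $n$. There are $2^{O(n2^{n/4})}$ messages. Each defines a function $T_p(x)=C^{\cO_0\cup H}(x)$ that does not depend on $\beta$. If Part 1 holds, then $C^{\cO}$ computes $T_{(C,H)}$, where $H$ is the set of its hits.

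Let $\gamma=2^{-n/5}$, and let $W_p$ be the event that $T_p$ agrees with $\beta$ on at least a $\frac12+\gamma$ fraction of inputs. If $W_p$ has positive probability, then
\[
2^{-n}\sum_x\SD\big(\beta(x),\;\beta(x)\mid W_p\big)\ \ge\ 2^{-n}\sum_x\Big(\Pr[\beta(x)=T_p(x)\mid W_p]-\tfrac12\Big)\ \ge\ \gamma.
\]
Lemma~\ref{lem:raz}, which here amounts to a Chernoff bound, gives $\Pr[W_p]\le2^{-\gamma^22^n}=2^{-2^{3n/5}}$. So the probability that some $W_p$ occurs is at most $2^{-n}$.

Together with \eqref{eq:good}, the failure probabilities have a finite sum over $n$. The Borel--Cantelli lemma completes the proof.
\end{proof}

From now on, $\cO_{\rm sym}$ and $\cO_{\rm ord}$ denote a fixed symmetric oracle and a fixed ordered oracle for which the conclusions of Lemmas~\ref{lem:easy} and~\ref{lem:hard} hold.

\section{Exponential Hardness in Heuristica}

We now prove Theorem~\ref{thm:one}.

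\begin{thm}\label{thm:main}
Relative to $\cO_{\rm sym}$, the following hold.
\begin{enumerate}
\item $\Dist\PNP\subseteq\AvgP$.
\item There is a language in $\NP$, with witnesses no longer than the input, that has no circuit of size $2^{N/70}$ at any sufficiently large input length $N$.
\item There is a total $\NP$ search problem with the same circuit lower bound.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 is Lemma~\ref{lem:easy}. For the other parts, parse an $N$-bit input as follows. Let $n=\lfloor N/13\rfloor$, read $x$ from the first $n$ bits and $v$ from the next $12n$ bits, and ignore the rest. The input is \emph{well formed} if $n\ge2$ and $v\in V_n$.

Let $L$ be the set of well-formed inputs for which $(x,v,1,w)\in\cO_{\rm sym}$ for some $w$. For large $n$, an input with $v=\theta_n$ is in $L$ exactly when $\beta(x)=1$. Given a circuit of size $2^{N/70}$ for $L$, hardwire $v=\theta_n$ and set the ignored bits to $0$. The result computes $\beta$ on $\bit^n$ and has size $2^{N/70}+O(N)\le2^{n/5}$. This contradicts Lemma~\ref{lem:hard} and proves Part 2.

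For Part 3, the task is to find $(b,w)$ with $(x,v,b,w)\in\cO_{\rm sym}$. If the input is not well formed, or if $n$ is one of the finitely many sizes for which $G_n$ fails, we accept the empty string as a solution.

This problem is total. If $v=\theta_n$, then $\zeta(x)$ gives a solution. Otherwise, let $i$ be the first index with $v_i\neq J_i$. Every position $(x,v,b,w)$ that passes all tests is fixed to $1$ in stage $i$, and $G_n$ guarantees such positions for both values of $b$.

Finally, on $v=\theta_n$ the only solution has $b=\beta(x)$. The lower bound follows as in Part 2.
\end{proof}

\section{Optimization Is Harder than Decision}

Consider the following $\NP$ maximization problem. On instance $x\in\bit^n$, the feasible solutions are the triples $(v,b,w)$ such that $(x,v,b,w)$ is a position in the oracle. The value of a solution is the integer $2v+b$. Let $\mathrm{opt}(x)$ be the largest value, or $0$ if there is no solution. The next statement is the formal version of Theorem~\ref{thm:two}.

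\begin{thm}
Relative to $\cO_{\rm ord}$, we have $\Dist\NP\subseteq\AvgP$. For all sufficiently large $n$, every oracle circuit $C$ of size at most $2^{n/5}$ satisfies
\[
\Pr_{x\leftarrow\bit^n}\big[C(x)=\mathrm{opt}(x)\bmod2\big]<\tfrac12+2^{-n/5}.
\]
In particular, $\Dist\PNP\not\subseteq\AvgP$ relative to $\cO_{\rm ord}$.
\end{thm}

\begin{proof}
The first assertion is Lemma~\ref{lem:easy}.

Suppose that $v>\theta_n$, and let $i$ be the first index at which they differ, so that $v_i>J_i$. A position with this $v$ is not fixed to $1$ before stage $i$. If it is still open at that stage, it is fixed to $0$. Hence no feasible solution has $v>\theta_n$.

For large $n$ there is exactly one feasible solution with $v=\theta_n$, and it has $b=\beta(x)$. Therefore $\mathrm{opt}(x)=2\theta_n+\beta(x)$, and the inequality is Part 2 of Lemma~\ref{lem:hard}.

The language $\{x:\mathrm{opt}(x)\text{ is odd}\}$ is in $\PNP$ by binary search. An errorless scheme for it under the uniform distribution, run with $k=4$, would give polynomial-size oracle circuits that are correct on $3/4$ of the inputs. The inequality rules this out.
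\end{proof}

\section{Non-trivial Arguments without Average-Case Hardness}

Recall that an \emph{argument} for a language has completeness error that is negligible, and soundness error that is negligible against polynomial-size provers. The honest prover may be unbounded. The argument is \emph{non-trivial} if its soundness error against unbounded provers is not negligible. We finish by proving Theorem~\ref{thm:three}.

\begin{thm}
Relative to $\cO_{\rm sym}$, we have $\Dist\NP\subseteq\AvgP$, and some language has a two-message public-coin non-trivial argument with perfect completeness.
\end{thm}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. Let $n_0$ be a size from which on the conclusion of Lemma~\ref{lem:hard} holds, and let
\[
L^*=\{(1^n,v): n\ge n_0,\ v\in V_n,\ v\neq\theta_n\}.
\]
The verifier rejects unless its input is $(1^n,v)$ with $n\ge n_0$ and $v\in V_n$. It then sends a uniform $x\in\bit^n$, and accepts a reply $w$ if $(x,v,1,w)\in\cO_{\rm sym}$.

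\emph{Completeness.} If $v\neq\theta_n$, every $x$ has an accepted reply, as shown in the proof of Theorem~\ref{thm:main}.

\emph{Computational soundness.} The only false statements left to consider are $(1^n,\theta_n)$. Take a polynomial-size prover, fix its best coins, and let it query $(x,\theta_n,1,w)$ for its own reply $w$. Whenever it succeeds on $x$, it queries $\zeta(x)$. By Part 1 of Lemma~\ref{lem:hard}, for large $n$ it succeeds with probability less than $2^{-3n/4}$.

\emph{Non-triviality.} On $(1^n,\theta_n)$, an unbounded prover succeeds whenever $\beta(x)=1$. Part 2 of Lemma~\ref{lem:hard}, applied to the constant circuit $0$, shows that this has probability greater than $\frac12-2^{-n/5}$.
\end{proof}

\end{document}
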